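\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{openproblem}{Problem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\ch}{\mathit{ch}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\BPS}{\mathrm{BP}\cdot\Sigma_2^p}

\title{A sharp threshold for approximating\\ clique, star, and biclique choosability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A clique (star, biclique) coloring of a graph is a coloring in which no maximal clique (star, biclique) is monochromatic. Deciding whether such a coloring can be chosen from all lists of size $k$ is $\Pi_3^p$-complete, one level above the corresponding coloring problem. We determine the approximation factor at which this extra level disappears. Fix $k\ge 2$ and $0<\varepsilon<1$. For each of the three kinds of coloring, it is $\Pi_3^p$-complete to distinguish the $n$-vertex graphs with choice number at most $k$ from those with choice number greater than $(1-\varepsilon)k\ln n/\ln\ln n$. With $1+\varepsilon$ in place of $1-\varepsilon$, the problem is $\Sigma_2^p$-hard and has a randomized reduction to $\Sigma_2^p$, so it is not $\Pi_3^p$-hard unless the polynomial hierarchy collapses. The upper bound follows from a theorem on arbitrary hypergraphs: if random $k$-lists from a suitable palette are colorable with high enough probability, then all lists of size $(1+\varepsilon)k\ln n/\ln\ln n$ are colorable.

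\medskip\noindent\textbf{Keywords:} clique choosability, star choosability, biclique choosability, hardness of approximation, polynomial hierarchy.
\end{abstract}

\section{Introduction}

Many coloring problems ask that no member of a prescribed family of vertex sets be monochromatic. The edges of a graph give the classical problem. Its maximal cliques, maximal stars, and maximal bicliques give the clique, star, and biclique coloring problems. Each problem has a list version, whose \emph{choice number} is the least $k$ such that a valid coloring can be picked from any lists of $k$ colors.

Passing to lists adds a universal quantifier, and this raises the complexity by one level of the polynomial hierarchy. Classical $k$-choosability is $\Pi_2^p$-complete for $k\ge3$~\cite{ERT,GT}. Marx~\cite{Marx} proved that clique $k$-coloring is $\Sigma_2^p$-complete and clique $k$-choosability is $\Pi_3^p$-complete for every $k\ge2$. Groshaus, Soulignac, and Terlisky~\cite{GST} obtained the same classification for stars and bicliques, even on $\{C_4,K_{k+2}\}$-free graphs, and went on to study which restrictions make the problems easier.

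These reductions use gadgets tailored to one list size, and they separate $k$ from $k+1$. Thus they give $\Pi_3^p$-hardness for approximation factors below $3/2$. To our knowledge, no larger factor was known to be $\Pi_3^p$-hard. On the other hand, the quantifier over lists cannot survive every approximation. Distributing the colors at random among the classes of a $k$-coloring, as in~\cite{Alon92,ERT}, shows that a $k$-colorable hypergraph on $n$ vertices has choice number at most $k\ln n+1$. Hence, separating $k$ from $k\ln n+1$ is in $\Sigma_2^p$. For classical choosability much more is true. By a theorem of Alon~\cite{Alon00}, the degeneracy separates $k$ from $2^{O(k)}$ in polynomial time.

In this article we locate the point at which the clique, star, and biclique choosability problems leave the third level. For every fixed $k\ge2$ it is asymptotic to
\[
 \tau_k(n)=\frac{k\ln n}{\ln\ln n}.
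\]
In particular, the three choice numbers are $\Pi_3^p$-hard to approximate within a factor $(1-\varepsilon)\ln n/\ln\ln n$. The closest result of this kind that we know is due to Mossel and Umans~\cite{MU}. They showed that the VC dimension of a succinctly given set system is $\Sigma_3^p$-hard to approximate within $2-\varepsilon$, and can be approximated within $2$ in AM. The use of dispersers and list-decodable codes to create gaps in the polynomial hierarchy comes from that work and from Umans~\cite{Umans}.

Section~\ref{sec:prelim} defines the problems and states the two external results needed in the reduction. In Section~\ref{sec:above} we show that, above $\tau_k(n)$, the quantifier over lists can be replaced by random sampling. Section~\ref{sec:transfer} turns any hypergraph whose edges have short certificates into a graph, in a way that preserves the gap between the choice numbers. Section~\ref{sec:hard} builds the hard hypergraphs and proves the main result, Theorem~\ref{thm:main}. Table~\ref{tab} collects the results.

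\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Gap between $k$ and $\ell=\ell(n)$ & Complexity & Reference\\
\hline
$\ell=k$ & $\Pi_3^p$-complete & \cite{GST,Marx}\\
$k\le\ell\le(1-\varepsilon)\tau_k(n)$ & $\Pi_3^p$-complete & Theorem~\ref{thm:main}\\
$\ell\ge(1+\varepsilon)\tau_k(n)$ & in $\BPS$ & Theorem~\ref{thm:upper}\\
$k\le\ell\le c\ln n$ & $\Sigma_2^p$-hard & Theorem~\ref{thm:sigma}\\
\hline
\end{tabular}
\caption{Clique, star, and biclique $(k,\ell)$-choosability, for fixed $k\ge2$ and $0<\varepsilon<1$. Here $c>0$ is an absolute constant.}\label{tab}
\end{table}

\section{Preliminaries}\label{sec:prelim}

Write $[m]=\{1,\dots,m\}$. The \emph{density} of a set $Y$ in a nonempty finite set $A$ is $|Y\cap A|/|A|$. A map between finite sets is \emph{balanced} when all its fibers have the same size. Every field in this article is finite and has characteristic two.

All the edges of a hypergraph $H$ are assumed to have at least two vertices. A coloring of $H$ is \emph{proper} when no edge is monochromatic. A \emph{$k$-list assignment} $L$ gives each vertex $v$ a set $L(v)$ of $k$ colors, and an \emph{$L$-coloring} colors each $v$ from $L(v)$. We say that $H$ is \emph{$k$-choosable} when it has a proper $L$-coloring for every $k$-list assignment $L$. The least such $k$ is the choice number of $H$.

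Let $G$ be a graph. A \emph{biclique} is a vertex set inducing $K_{a,b}$ for some $a,b\ge1$, and a \emph{star} is a vertex set inducing $K_{1,b}$ for some $b\ge1$. Maximality always refers to inclusion. A clique, star, or biclique that is not maximal can be extended by a single vertex. We write $\ch_C(G)$, $\ch_S(G)$, and $\ch_B(G)$ for the choice numbers of the hypergraphs formed by the maximal cliques with at least two vertices, the maximal stars, and the maximal bicliques. Their chromatic numbers are $\chi_C(G)$, $\chi_S(G)$, and $\chi_B(G)$. The symbol $*$ stands for any of $C$, $S$, and $B$. For a constant $k$ and a function $\ell$, we study the following promise problems.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textsc{Clique (star, biclique) $(k,\ell)$-choosability}

\smallskip
\textsf{INPUT:} A graph $G$ on $n\ge16$ vertices with $\ch_*(G)\le k$ or $\ch_*(G)>\max\{k,\ell(n)\}$.

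\textsf{QUESTION:} Is $\ch_*(G)\le k$?
\end{minipage}}
\end{center}

A promise problem belongs to a class when some language in the class contains all its positive instances and none of its negative ones. The problems above are in $\Pi_3^p$, since the exact problems are. A promise problem is in $\BPS$ when a randomized polynomial time map sends positive instances into a fixed $\Sigma_2^p$ language with probability at least $2/3$, and negative instances with probability at most $1/3$. All our hardness results use deterministic polynomial time many-one reductions.

We shall use the following standard second moment estimate twice.

\begin{lemma}\label{lem:moment}
Let $A_1,\dots,A_m$ be sets of density $\rho>0$ in a finite set $\Omega$, any two of which intersect in a set of density at most $\rho^2$. If $Y$ has density at least $\delta>0$ in $\Omega$, then there are at most $4/(\rho\delta)$ indices $i$ such that $Y$ has density at most $\delta/2$ in $A_i$.
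\end{lemma}

\begin{proof}
Let $I$ be the set of these indices, $y\ge\delta$ the density of $Y$, and $f=\sum_{i\in I}(1_{A_i}-\rho)$. Under the uniform measure, $\mathbb E f^2\le|I|\rho$ and $\mathbb E[1_Yf]\le-|I|\rho y/2$. By Cauchy--Schwarz, $(|I|\rho y/2)^2\le y|I|\rho$.
\end{proof}

The reduction relies on the list decoding algorithm of Guruswami and Sudan and on the lossless expanders of Guruswami, Umans, and Vadhan. We state them in the special forms that we need.

\begin{theorem}[\cite{GS}; see \cite{RR} for deterministic root finding]\label{thm:GS}
Given a field $\FF$, a set $Z\subseteq\FF^2$, and $1\le d\le|\FF|$, one can list, in time polynomial in $|\FF|$, all polynomials of degree less than $d$ whose graphs contain more than $\sqrt{d|Z|}$ points of $Z$.
\end{theorem}

\begin{theorem}[\cite{GUV}]\label{thm:GUV}
For every $\alpha>0$ there is $c_\alpha\ge1$ with the following property. For all integers $N\ge2$ and $2\le K\le2^{2N}$, and all $1/N\le\eta<1$, there are $D\le N^{c_\alpha}$, $D'\le D^2K^{1+\alpha}$, and a map $\Gamma\colon\{0,1\}^{2N}\times[D]\to[D']$, uniformly computable in time $N^{c_\alpha}$, such that
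\[
 |\Gamma(\mathcal F\times[D])|\ge(1-\eta)D|\mathcal F|
\]
for every $\mathcal F\subseteq\{0,1\}^{2N}$ with $|\mathcal F|\le K$.
\end{theorem}

\section{Complexity above the threshold}\label{sec:above}

A \emph{random $(k,t)$-assignment} gives each vertex, independently, a uniformly chosen $k$-subset of $[t]$. Coloring from such lists is a well studied subject; see~\cite{CE} and its references. Here we use it as a test for choosability. The proof first hashes the colors into a small palette, a familiar step (cf.~\cite{Alon92,BK}). It then couples several random assignments so that, at each vertex, one of them fits inside the hashed list.

\begin{theorem}\label{thm:random}
Fix $k\ge2$ and $\varepsilon>0$, and let $n$ be sufficiently large. Put
\[
 \ell=\lfloor(1+\varepsilon)\tau_k(n)\rfloor,\qquad t=\lfloor(\ell/\ln\ell)^{1/k}\rfloor,\qquad m=\binom tk .
\]
If an $n$-vertex hypergraph $H$ has a proper coloring from a random $(k,t)$-assignment with probability greater than $1-1/m$, then $H$ is $\ell$-choosable.
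\end{theorem}

\begin{proof}
Let $L$ be an $\ell$-list assignment, and let $g$ be a uniformly random map from its colors to $[m]\times[t]$. Since $m\le\ell/\ln\ell$, the probability that $|g(L(v))|\le km$ for a given $v$ is at most
\[
 \binom{mt}{km}\Bigl(\frac kt\Bigr)^{\ell}\le\Bigl(\frac{et}k\Bigr)^{km}\Bigl(\frac kt\Bigr)^{\ell}
 =\exp\Bigl(-(1-o(1))\frac{\ell\ln\ell}k\Bigr)=n^{-1-\varepsilon+o(1)}.
\]
So we can fix $g$ with $|g(L(v))|>km$ for every $v$.

Consider a vertex $v$, and let $A_j=\{a\in[t]:(j,a)\in g(L(v))\}$ for $j\in[m]$. Then
\[
 \sum_{j=1}^m\binom{|A_j|}k\ge\sum_{j=1}^m(|A_j|-k+1)\ge m .
\]
Hence there are $m$ distinct pairs $(j_1,S_1),\dots,(j_m,S_m)$ in which $S_i$ is a $k$-subset of $A_{j_i}$. For each $j$, choose a bijection $\beta_j$ from $[m]$ to the $k$-subsets of $[t]$ such that $\beta_j(i)=S_i$ whenever $j_i=j$. Pick $i\in[m]$ uniformly at random, and set $L_j(v)=\beta_j(i)$ for every $j$ and $j(v)=j_i$. Each $L_j(v)$ is uniformly distributed, and we always have
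\begin{equation}\label{eq:fit}
 \{j(v)\}\times L_{j(v)}(v)\subseteq g(L(v)).
\end{equation}

Do this independently at all vertices. Then each $L_j$ is a random $(k,t)$-assignment. By the union bound, there is an outcome in which $H$ has a proper $L_j$-coloring $\gamma_j$ for every $j\in[m]$. By~\eqref{eq:fit}, we can give each $v$ a color $c\in L(v)$ with $g(c)=(j(v),\gamma_{j(v)}(v))$. If $g(c)=(j,a)$, then all the vertices that receive $c$ have color $a$ in $\gamma_j$. Thus no edge is monochromatic.
\end{proof}

\begin{theorem}\label{thm:upper}
For every $k\ge2$ and $\varepsilon>0$, clique, star, and biclique $(k,(1+\varepsilon)\tau_k)$-choosability are in $\BPS$. They are not $\Pi_2^p$-hard unless the polynomial hierarchy collapses.
\end{theorem}

\begin{proof}
Inputs of bounded order are decided directly. Otherwise, take $t$ and $m$ as in Theorem~\ref{thm:random}, draw $2m$ independent random $(k,t)$-assignments, and ask whether each of them admits a proper coloring. This is a $\Sigma_2^p$ question, because maximal cliques, stars, and bicliques can be recognized in polynomial time. For a positive instance the answer is always yes. For a negative instance, by Theorem~\ref{thm:random}, it is yes with probability at most $(1-1/m)^{2m}<1/4$. This leaves room for the small error of sampling with fair coins.

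By amplifying and fixing the random bits, the problems are in $\Sigma_2^p/\mathrm{poly}$. If one were $\Pi_2^p$-hard, then $\Pi_2^p\subseteq\Sigma_2^p/\mathrm{poly}$, and the hierarchy would collapse~\cite{Yap}.
\end{proof}

\section{From hypergraphs to cliques, stars, and bicliques}\label{sec:transfer}

The hard hypergraphs have exponentially many edges, each with a short certificate. In this section we encode such hypergraphs by graphs. We first specify how they are given, and which property of the negative instances will be used.

\begin{defn}[presentation]
A \emph{presentation of size $t$} of a hypergraph $H$ on $V$ consists of a CNF formula $\psi$ with at most $t$ variables and at most $t$ clauses, and a set $\kappa(v)$ of literals on these variables for each $v\in V$. The edges of $H$ must be exactly the sets
\[
 W(\nu)=\{v\in V:\text{every literal of $\kappa(v)$ is true in $\nu$}\},
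\]
where $\nu$ ranges over the valuations that satisfy $\psi$.
\end{defn}

\begin{defn}[forcing]
In a coloring of $H$, a color is \emph{clean} when its color class contains no edge. For $h\ge2\ell$, we say that $H$ is \emph{$(\ell,h)$-forcing} when it has an $\ell$-list assignment $L$, with lists in $[h]$, such that at most $h/2-\ell$ colors of $[h]$ are clean in every $L$-coloring.
\end{defn}

\subsection{Frames and guards}

A maximal clique will consist of an edge of $H$ and of vertices that spell its certificate. For the clique to be monochromatic, the certificate must be spelled in the color of the edge. We therefore need a structure in which every dense set can spell every valuation. As in classical vertex Ramsey constructions~\cite{NR}, we place many edge-disjoint copies of one gadget on a common vertex set.

Fix $H$, a presentation, and integers $h\ge2\ell\ge2$, and put $M=\binom h\ell$. After padding, $\psi$ has exactly $t$ variables, where $t$ is a power of two. Add to $\psi$ the clause $x\vee\overline x$ for each variable $x$. Let $m$ be the least power of two greater than $8t\ell h$, let $\FF$ be the field of order $m$, and let $\pi$ be a balanced map from $\FF$ to the $2t$ literals.

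\begin{defn}[frame]
For $\theta,\beta\in\FF$, the set $f=\{p\in\FF^4:p_2+\theta p_1=\beta\}$ is a \emph{frame}. The \emph{literal of $p$ in $f$} is $\pi(p_4+\theta p_3)$. The points of $f$ with a given literal form a \emph{slot} of $f$.
\end{defn}

\begin{lemma}\label{lem:frame}
The $m^2$ frames have the following properties.
\begin{enumerate}[(i)]
\item Two points with different first coordinates lie in exactly one common frame.
\item Given at most $h$ sets of density at least $1/\ell$ in $\FF^4$, there is a frame in each of whose slots each of the sets has $t$ points with different first coordinates.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The equation $p_2+\theta p_1=p_2'+\theta p_1'$ has a unique solution $\theta$.

(ii) Every slot has density $\rho=1/(2tm)$. Different slots with the same $\theta$ are disjoint. For $\theta\ne\theta'$, the map
\[
 p\mapsto(p_2+\theta p_1,\ p_4+\theta p_3,\ p_2+\theta'p_1,\ p_4+\theta'p_3)
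\]
is a bijection of $\FF^4$, so the corresponding slots meet in density $\rho^2$. By Lemma~\ref{lem:moment}, each given set has density at most $1/(2\ell)$ in at most $8tm\ell$ slots. As $8tm\ell h<m^2$, some frame has no such slot for any of the sets. The first coordinate is a balanced map from a slot to $\FF$. Hence it takes more than $m/(2\ell)\ge t$ values on each set in each slot of this frame.
\end{proof}

To \emph{guard} a vertex set $U$ is to add two new adjacent vertices whose other neighbors are exactly the vertices of $U$. The graph $G_C$ has data, control, and guard vertices, given by the following rules.
\begin{description}
\item[Data:] For each frame $f$ there is a clique $V^f=\{v^f:v\in V\}$.
\item[Control:] There is a vertex $(A,p)$ for each $\ell$-subset $A$ of $[h]$ and each $p\in\FF^4$. We say that it lies in $f$ when $p\in f$. Vertices $(A,p)$ and $(A,p')$ are adjacent when $p_1\ne p_1'$ and their literals in their common frame belong to different variables.
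\item[Links:] Vertex $v^f$ is adjacent to $(A,p)$ when $p\in f$ and the negation of the literal of $p$ in $f$ is not in $\kappa(v)$.
\item[Guards:] The set $U_0$ of all control vertices is guarded. For each frame $f$ and each clause $J$ of $\psi$, we guard the set $U_{f,J}$ formed by $V^f$ and by the control vertices in $f$ whose literal in $f$ is not in $J$.
\end{description}
There are no other edges. Note that $G_C$ has no isolated vertices.

\begin{lemma}\label{lem:GC}
The graph $G_C$ has the following properties.
\begin{enumerate}[(i)]
\item Every maximal clique contains either both vertices of a guard, or a control vertex together with a copy of an edge of $H$ inside some $V^f$.
\item If $H$ is $(\ell,h)$-forcing, then $G_C$ has an $\ell$-list assignment $L'$ with lists in $[h]$ such that, in every $L'$-coloring, more than $h/2$ color classes contain a maximal clique with both data and control vertices.
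\end{enumerate}
\end{lemma}

\begin{proof}
(i) The two vertices of a guard have the same closed neighborhood, so a maximal clique contains both or neither. Let $I$ be a maximal clique with no guard vertex. Then $I$ is contained in no guarded set. Since $I\not\subseteq U_0$, it meets some $V^f$. So all its data vertices are in $V^f$, and all its control vertices lie in $f$. Since $I\not\subseteq U_{f,J}$, it has a control vertex with a literal of $J$, for every clause $J$.

Adjacent control vertices in $f$ have literals of different variables. Because of the clauses $x\vee\overline x$, the control vertices of $I$ spell a complete valuation $\nu$, and $\nu$ satisfies $\psi$. A vertex $v^f$ is adjacent to all of them exactly when $v\in W(\nu)$. By maximality, $I\cap V^f$ is the copy of the edge $W(\nu)$.

(ii) Give each $V^f$ the lists that witness that $H$ is forcing. Give $(A,p)$ the list $A$, and give the guard vertices any $\ell$-subsets of $[h]$. Consider a coloring from these lists. Call a color $c$ \emph{frequent} when, for some $A_c$, the set $Y_c$ of points $p$ such that $(A_c,p)$ has color $c$ has density at least $1/\ell$ in $\FF^4$. Every $\ell$-subset of $[h]$ contains a frequent color, so at most $\ell-1$ colors are not frequent. Apply Lemma~\ref{lem:frame}(ii) to the sets $Y_c$, obtaining a frame $f$. At most $h/2-\ell$ colors are clean in the copy of $H$ on $V^f$. Thus more than $h/2$ colors are frequent and not clean there.

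Let $c$ be such a color, and let $\nu$ be a satisfying valuation for which the copy of $W(\nu)$ in $V^f$ has color $c$. Greedily choose $t$ points of $Y_c$ with different first coordinates, one in the slot of each true literal of $\nu$. The corresponding vertices $(A_c,p)$ and the copy of $W(\nu)$ form a clique $I$ of color $c$.

We check that $I$ is maximal. No data vertex extends it, by the description of the links in~(i). A control vertex extending it would lie in $f$, and so would not be adjacent to the chosen control vertex of the same variable. Finally, $I$ is contained in no guarded set, because it meets $V^f$ and $\nu$ satisfies every clause.
\end{proof}

\subsection{Stars and bicliques}

The maximal cliques of $G_C$ are the maximal independent sets of its complement $\overline{G_C}$. We use them as the leaves of a star or as a side of a biclique.

The graph $G_S$ is obtained from $\overline{G_C}$ by attaching a pendant vertex to each vertex, and adding $M$ pairwise nonadjacent \emph{centers}, each adjacent to all of $V(G_C)$. Pendant vertices play the same role as in~\cite[Observation~1]{GST}.

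The graph $G_B$ has two copies $X_1,X_2$ of $\overline{G_C}$, with all edges between them. For each vertex $v$ of $X_i$ it also has a \emph{pair} of two nonadjacent vertices. Their neighbors are exactly the neighbors of $v$ in $X_i$ and the data vertices of $X_{3-i}$.

\begin{theorem}\label{thm:transfer}
Let $H$ be a hypergraph on $V$ with a presentation of size $t$, let $h\ge2\ell\ge2$, and let $M=\binom h\ell$. The graphs $G_C$, $G_S$, and $G_B$ have at most $(th)^{O(1)}(|V|+M)$ vertices, with an absolute exponent, and can be built in time polynomial in this bound. Moreover,
\begin{enumerate}[(i)]
\item $\chi_*(G_*)=2$,
\item if $H$ is $k$-choosable and $k\ge2$, then $\ch_*(G_*)\le k$, and
\item if $H$ is $(\ell,h)$-forcing, then $\ch_*(G_*)>\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}
The graph $G_C$ has $m^2|V|+m^4M+O(m^2t)$ vertices, where $m=O(th^2)$. The other two graphs have at most six times as many.

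\emph{Cliques.} Give different colors to the two vertices of each guard. By Lemma~\ref{lem:GC}(i), the coloring is proper if each $V^f$ is colored properly as a copy of $H$. It is also proper if the data vertices get color $1$ and the control vertices get color $2$. This proves (i) and (ii), and (iii) follows from Lemma~\ref{lem:GC}(ii).

For (i) and (ii) in the other two cases, it suffices to extend clique colorings of the copies of $G_C$ to the new vertices, using arbitrary lists of size at least two.

\emph{Stars.} Color each pendant vertex differently from its neighbor. A maximal star centered at $v$ consists of $v$ and a maximal independent subset of its neighborhood. If $v$ is a pendant vertex or belongs to $V(G_C)$, then the star contains a pendant vertex and its neighbor. If $v$ is one of the $M$ centers, then the leaves form a maximal clique of $G_C$. In neither case is the star monochromatic.

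For (iii), use $L'$ on $V(G_C)$, give the centers all the $\ell$-subsets of $[h]$, and give the pendant vertices arbitrary lists. In any coloring, at most $\ell-1<h/2$ colors of $[h]$ are missing from the centers. So some center has the color of a monochromatic maximal clique $I$ of $G_C$. Since $|I|\ge2$, any star containing this center and $I$ has the same center. Hence they form a monochromatic maximal star.

\emph{Bicliques.} Give different colors to the two vertices of each pair. They have the same neighborhood, so a maximal biclique containing one contains both. A biclique inside $X_i$ is not maximal, because a vertex of the pair of any of its members extends it. Any other maximal biclique lies in $X_1\cup X_2$ and meets both copies. Its sides are independent, so one side is in $X_1$ and the other in $X_2$. By maximality, each side is a maximal clique of $G_C$, and so is not monochromatic.

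For (iii), use $L'$ on both copies and arbitrary lists on the pairs. In any coloring there are maximal independent sets $I_1$ of $X_1$ and $I_2$ of $X_2$, monochromatic in the same color, each with both data and control vertices. A vertex extending the biclique $I_1\cup I_2$ must be adjacent to all of one side and to none of the other. A vertex of $X_i$ outside $I_i$ has neighbors in both sides. A vertex in the pair of some $v\in X_i$ has both a neighbor and a nonneighbor in $I_{3-i}$. Thus $I_1\cup I_2$ is a monochromatic maximal biclique.
\end{proof}

\section{Hardness of the gap problems}\label{sec:hard}

We reduce from the $\Pi_3^p$-complete problem of deciding $(\forall z)(\exists x)(\forall y)\,\phi(z,x,y)$. As in~\cite{GST,Marx}, the lists represent $z$, the coloring represents $x$, and a monochromatic edge comes with a value of $y$. With long lists we can no longer force individual colors, so both $z$ and $x$ have to be read from dense subsets of color classes.

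\subsection{Boards and cells}

A board is a set on which a message can be written using only two colors from each list. Every dense monochromatic subset then determines a short list that contains the message.

\begin{defn}[board]
Let $d$ and $1/\delta$ be positive integers. Let $q$ be the least power of two with $q\ge2/\delta$, let $\FF$ be the smallest field of order greater than $128d/\delta^4$, and let $\pi\colon\FF\to[q]$ be balanced. The \emph{$(d,\delta)$-board} is $Q=\FF^3$. For $\gamma\in\FF$ and $j\in[q]$, put
\[
 A_{\gamma,j}=\{(u,v)\in\FF^2:\pi(v+\gamma u)=j\}.
\]
For $W\subseteq Q$, put $W_\xi=\{(u,v):(\xi,u,v)\in W\}$. Let $Z(W)$ be the set of pairs $(\xi,\gamma)$ such that $W_\xi$ has density at least $\delta/2$ in $\FF^2$ and is disjoint from $A_{\gamma,j}$ for some $j$. For $X\in\{0,1\}^d$, let $f_X$ be the polynomial of degree less than $d$ with coefficient vector $X$. Define $\Dec(W)$ as the set of those $X$ for which the graph of $f_X$ contains more than $\sqrt{d|Z(W)|}$ points of $Z(W)$.
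\end{defn}

\begin{lemma}\label{lem:board}
Let $Q$ be the $(d,\delta)$-board.
\begin{enumerate}[(i)]
\item Both $|Q|$ and the time needed to compute $\Dec(W)$ are polynomial in $d/\delta$.
\item Let $X\in\{0,1\}^d$, and let the vertices of $Q'\subseteq Q$ have lists of size at least two. Then $Q'$ can be colored from these lists so that $X\in\Dec(W)$ for every monochromatic $W\subseteq Q'$ with $|W|\ge\delta|Q|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) follows from Theorem~\ref{thm:GS}.

(ii) Partition $Q$ into the sets $Q_j=\{(\xi,u,v):(u,v)\in A_{f_X(\xi),j}\}$, $j\in[q]$. Keep two colors of each list. At most $2/\delta\le q$ colors occur in $\delta|Q|$ or more lists. Assign to these colors $c$ distinct numbers $j(c)\in[q]$, and forbid $c$ on $Q_{j(c)}$. Each vertex loses at most one color, so $Q'$ can be colored.

Let $W$ be monochromatic with $|W|\ge\delta|Q|$. Then $W$ is disjoint from some $Q_j$. There are at least $\delta|\FF|/2$ values of $\xi$ for which $W_\xi$ has density at least $\delta/2$, and for each of them $(\xi,f_X(\xi))\in Z(W)$.

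The sets $A_{\gamma,j}$ have density $1/q$, and two of them with different $\gamma$ meet in density $1/q^2$. Fix $\xi$, and choose one set disjoint from $W_\xi$ for each $\gamma$ with $(\xi,\gamma)\in Z(W)$. By Lemma~\ref{lem:moment}, there are at most $8q/\delta\le32/\delta^2$ such $\gamma$. Therefore
\[
 \sqrt{d|Z(W)|}\le\sqrt{32d|\FF|/\delta^2}<\delta|\FF|/2,
\]
and $X\in\Dec(W)$.
\end{proof}

Cells are used to represent $z$. For any single $z$ there will be many almost disjoint cells, while a sparse set can be dense in only few cells. We obtain them by following a lossless expander with a short-seeded linear hash. This is the condense-then-extract scheme of~\cite{GUV}, with a dual universal hash family in the sense of~\cite{HT}.

Fix integers $k\ge2$ and $b\ge3$, and put $\alpha=1/(2b)$. From now on, $N$ is sufficiently large in terms of $k$ and $b$. Let $P$ be the least power of two with $P\ge N^{6c_\alpha}$, let $F$ be the field of order $P$, and put
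\begin{equation}\label{eq:par}
 \ell=\Bigl\lfloor\frac{k(b-2)\ln P}{\ln\ln P}\Bigr\rfloor,\qquad
 \delta=\frac1{2\ell},\qquad \eta=\frac\delta8,\qquad
 K=\frac{128\,bk\,P^{b-1}}{\delta^3}+1 .
\end{equation}
Then $\eta\ge1/N$ and $K\le2^N$. Take $\Gamma$ and $D$ from Theorem~\ref{thm:GUV}. Since $D\le P^{1/6}$ and $(b-1)(1+\alpha)<b-1/2$, we have $D^2K^{1+\alpha}\le P^b$. So we may regard the values of $\Gamma$ as vectors in $F^b$. For $u\in F$, define $g_u\colon F^b\to F^{b-1}$ by
\[
 g_u(w_0,\dots,w_{b-1})=(w_1+uw_0,\ w_2+u^2w_0,\ \dots,\ w_{b-1}+u^{b-1}w_0).
\]
This linear map is onto, and its kernel is spanned by $(1,u,\dots,u^{b-1})$.

\begin{defn}[cell]
The elements of $\Omega=[D]\times F\times F^{b-1}$ are \emph{sites}. For $e\in[D]$ and $w\in F^b$, the set $\Lambda(e,w)=\{(e,u,g_u(w)):u\in F\}$ is a \emph{line}. An \emph{index} is a pair $\sigma=(z,a)\in\{0,1\}^N\times\{0,1\}^N$, and its \emph{cell} is
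\[
 R(\sigma)=\bigcup_{e\in[D]}\Lambda(e,\Gamma(\sigma,e)).
\]
A function $\mu\colon\Omega\to[0,1]$ is \emph{light} when its mean is at most $\delta/2$. It \emph{loads} $\sigma$ when its mean on $R(\sigma)$ is at least $\delta$.
\end{defn}

Different pairs $(e,w)$ give different lines, and every site lies on exactly $P$ lines. A cell consists of $D$ disjoint lines and has exactly one site for each pair $(e,u)$. By Theorem~\ref{thm:GUV}, the cells of any $j\le K$ indices use at least $(1-\eta)Dj$ different lines.

\begin{lemma}\label{lem:cell}
The cells have the following properties.
\begin{enumerate}[(i)]
\item Let $\mathcal M$ be a finite family of light functions whose sum is at most $k$ at every site, and let $\mathcal F$ be the set of indices loaded by some member of $\mathcal M$. Then $|\mathcal F|<K$.
\item For $\mathcal F$ as in (i), there are sets $R'(\sigma)\subseteq R(\sigma)$, $\sigma\in\mathcal F$, of density at least $1-\delta/4$ in their cells, such that every site lies in at most $P$ of them.
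\item For every $z\in\{0,1\}^N$ and every integer $M\le\delta P^{b-1}/2$, there are $M$ indices $\sigma$ of the form $(z,a)$ and pairwise disjoint sets $R''(\sigma)\subseteq R(\sigma)$ of density at least $1/2$ in their cells.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $\mu\in\mathcal M$ and $e\in[D]$. Let $\Delta_\mu(e,w)$ be the mean of $\mu$ on $\Lambda(e,w)$ minus its mean on all sites with first coordinate $e$. For $u\in F$, let $\zeta_u$ be the function $w\mapsto\mu(e,u,g_u(w))$ on $F^b$ minus its mean. Since $g_u$ is $P$-to-one,
\[
 \Delta_\mu(e,w)=\frac1P\sum_{u}\zeta_u(w),\qquad
 \sum_w\zeta_u(w)^2\le P\sum_{\gamma\in F^{b-1}}\mu(e,u,\gamma).
\]
Expand $\zeta_u$ in the characters $w\mapsto(-1)^{\operatorname{Tr}(\lambda\cdot w)}$, $\lambda\in F^b$. It has mean zero and is invariant under translation by $\ker g_u$. So its coefficient at $\lambda$ vanishes unless $\lambda\ne0$ and $\sum_{i=0}^{b-1}\lambda_iu^i=0$. For each $\lambda$, fewer than $b$ values of $u$ meet these conditions. By Parseval's identity and Cauchy--Schwarz,
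\[
 \sum_w\Delta_\mu(e,w)^2\le\frac b{P^2}\sum_u\sum_w\zeta_u(w)^2\le\frac bP\sum_{u,\gamma}\mu(e,u,\gamma).
\]
Summing over $e$ and $\mu$ gives $\sum_{\mu,e,w}\Delta_\mu(e,w)^2\le bk|\Omega|/P=bkDP^{b-1}$. Call $\Lambda(e,w)$ \emph{exceptional} when $\Delta_\mu(e,w)\ge\delta/4$ for some $\mu\in\mathcal M$. There are at most $16bkDP^{b-1}/\delta^2$ exceptional lines.

If $\mu$ loads $\sigma$, then the average of $\Delta_\mu(e,\Gamma(\sigma,e))$ over $e$ is at least $\delta/2$. Each term is at most $1$, so at least $\delta D/4$ lines of $R(\sigma)$ are exceptional. If $\mathcal F$ had $K$ members, then counting the lines of their cells would give
\[
 (1-\delta/8)DK\le16bkDP^{b-1}/\delta^2+(1-\delta/4)DK,
\]
contrary to the choice of $K$ in~\eqref{eq:par}.

(ii) The cells of any $j\ge1$ members of $\mathcal F$ use $Dj$ lines counted with multiplicity, of which at least $(1-\eta)Dj$ are different. Hence at least $(1-2\eta)Dj$ lines are used exactly once. So one of these indices, $\sigma$, has at least $(1-\delta/4)D$ lines used by none of the others. Starting with $\mathcal F$, choose such a $\sigma$, let $R'(\sigma)$ be the union of those lines, remove $\sigma$, and repeat. No line is assigned twice, and each site lies on $P$ lines.

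(iii) Choose the indices one at a time. Let $U$ be the union of the cells chosen so far. Then $|U|\le MDP\le\delta|\Omega|/2$, so $1_U$ is light. By (i), it loads fewer than $K\le2^N$ indices. Choose an index $\sigma=(z,a)$ that it does not load, and put $R''(\sigma)=R(\sigma)\setminus U$. This set has density greater than $1-\delta\ge1/2$ in $R(\sigma)$.
\end{proof}

\subsection{Hardness below the threshold}

The hypergraph has $r$ parts, and every edge meets all of them. With lists of size $k$, each color can be made sparse in some part. There it is dense in only few cells, and the boards can answer all the values of $z$ that these cells represent. This works with $r=O(\ell^{1/k})$ parts. Defeating lists of size $\ell$ then takes about $r^{\ell}\approx\ell^{\ell/k}$ cells, which is where $\tau_k$ comes from.

\begin{theorem}\label{thm:main}
For every $k\ge2$ and $0<\varepsilon<1$, clique, star, and biclique $(k,(1-\varepsilon)\tau_k)$-choosability are $\Pi_3^p$-complete, even on graphs $G$ with $\chi_*(G)=2$.
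\end{theorem}

\begin{proof}
Only hardness remains to be proved. Let $\Phi=(\forall z)(\exists x)(\forall y)\,\phi(z,x,y)$. By padding, assume that $\phi$ has length at most $N$, that $z,x,y\in\{0,1\}^N$, and that $N$ is large. Say that $x$ is \emph{good} for $z$ when $\phi(z,x,y)$ holds for every $y$. We use the parameters in~\eqref{eq:par}. The constant $b$ depends only on $\varepsilon$ and is chosen at the end. Put
\[
 s=\lceil(2/\delta)^{1/k}\rceil,\qquad r=(k+1)s,\qquad h=2(r+1)\ell,\qquad M=\binom h\ell .
\]
Since $r=O(\ell^{1/k})$, we have
\[
 \ln M\le\ell\bigl(1+\ln(2r+2)\bigr)=\frac{\ell\ln\ell}k+O(\ell)=(b-2+o(1))\ln P .
\]
In particular, $M\le\delta P^{b-1}/2$.

\medskip\noindent\emph{The hypergraph.}
Let $Q$ be the $(PN,\delta/2)$-board. We read a message in $\{0,1\}^{PN}$ as a sequence of $P$ strings of length $N$. The \emph{candidates} of $W\subseteq Q$ are the strings that appear in some message of $\Dec(W)$.

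The vertex set of $H$ is $V=[r]\times\Omega\times Q$. Its \emph{parts} are the sets $V_i=\{i\}\times\Omega\times Q$. Thus each part has one board for each site. Write $V_i(\sigma)=\{i\}\times R(\sigma)\times Q$, and for $W\subseteq V$ write $W_{i,\omega}=\{p\in Q:(i,\omega,p)\in W\}$. A set $W$ is an edge of $H$ when there are indices $\sigma_i=(z,a_i)$, $i\in[r]$, with a common $z$, such that the following hold for every $i$.
\begin{enumerate}
\item[(E1)] The set $W\cap V_i$ is contained in $V_i(\sigma_i)$ and has density at least $\delta$ in it.
\item[(E2)] For every $\omega\in R(\sigma_i)$, no candidate of $W_{i,\omega}$ is good for $z$.
\end{enumerate}

We claim that $H$ has a presentation of size at most $P^{c_0}$, computable in polynomial time, where $c_0$ is independent of $k$ and $b$. For each $(i,e,u,p)\in[r]\times[D]\times F\times Q$, take a flag variable and a register of $(b-1)\log_2P$ variables. For $v=(i,(e,u,\gamma),p)$, let $\kappa(v)$ say that this flag is on and this register holds $\gamma$. A cell has one site for each $(e,u)$. So every set satisfying (E1) is described by some setting of the flags and registers.

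Further variables hold $\sigma_1,\dots,\sigma_r$ and, for each candidate $x$ in (E2), a string $y$ that is to falsify $\phi(z,x,y)$. For large $N$, each of $N$, $r$, $D$, $1/\delta$, $b\log_2P$, and the time to evaluate $\Gamma$ is at most $P$. By Lemma~\ref{lem:board}(i), conditions (E1) and (E2) can then be verified from these variables in time $P^{O(1)}$, with an absolute exponent. The Cook--Levin encoding of this verification is the required formula $\psi$.

\medskip\noindent\emph{If $\Phi$ is false, then $H$ is $(\ell,h)$-forcing.}
Take a $z$ for which no $x$ is good. By Lemma~\ref{lem:cell}(iii), we can assign to each $\ell$-subset $A$ of $[h]$ an index $\sigma_A=(z,a_A)$ so that the sets $R''(\sigma_A)$ are pairwise disjoint. Give the list $A$ to all vertices of $[r]\times R''(\sigma_A)\times Q$, and any $\ell$-subsets of $[h]$ to the other vertices.

Consider a coloring from these lists. Say that a color is \emph{present} in $V_i$ when it has density at least $\delta=1/(2\ell)$ in $V_i(\sigma_A)$ for some $A$. At least half of $V_i(\sigma_A)$ is colored from $A$, so every $A$ contains a color present in $V_i$. Thus at most $\ell-1$ colors are not present in $V_i$. If $c$ is present in every part, then its vertices in the $r$ witnessing sets satisfy (E1). They satisfy (E2) by the choice of $z$. Hence at most $r(\ell-1)\le h/2-\ell$ colors are clean.

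\medskip\noindent\emph{If $\Phi$ is true, then $H$ is $k$-choosable.}
Let $L$ be a $k$-list assignment. For a map $\iota$ from the colors to $[s]$, call a vertex $v\in V_i$ with $i\le s$ \emph{trapped} when $\iota(c)=i$ for every $c\in L(v)$. A uniformly random $\iota$ traps $s^{1-k}|V_1|$ vertices on average. Fix $\iota$ trapping at most this many, and let $T_c\subseteq V_{\iota(c)}$ be the set of trapped vertices whose lists contain $c$. Then
\[
 \sum_c|T_c|\le ks^{1-k}|V_1|\le ks\cdot\frac\delta2|V_1| .
\]
Call $c$ \emph{large} when $|T_c|>\delta|V_1|/2$. There are at most $ks=r-s$ large colors. We color $V$ in three steps.
\begin{description}
\item[Step 1:] Assign the large colors to distinct parts among $V_{s+1},\dots,V_r$. Color each of these $r-s$ parts without using the color assigned to it, if any.

\item[Step 2:] For $i\le s$, give each vertex of $V_i$ that is not trapped a color $c$ of its list with $\iota(c)\ne i$.

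\item[Step 3:] Fix $i\le s$. For each color $c$ with $\iota(c)=i$ that is not large, let $\mu_c(\omega)$ be the density of $T_c$ in the board $\{i\}\times\{\omega\}\times Q$. These functions are light, and their sum is at most $k$ at each site. Let $\mathcal F_i$ be the set of indices that they load, and take sets $R_i'(\sigma)$ from Lemma~\ref{lem:cell}(ii).

For each site $\omega$, at most $P$ indices $\sigma=(z,a)\in\mathcal F_i$ have $\omega\in R_i'(\sigma)$. Since $\Phi$ is true, there is a message $X_{i,\omega}$ that contains a good string for the $z$ of each of them. Color the trapped vertices of $\{i\}\times\{\omega\}\times Q$ by Lemma~\ref{lem:board}(ii), with the message $X_{i,\omega}$.
\end{description}

Suppose that an edge $W$, with indices $\sigma_1,\dots,\sigma_r$ and common string $z$, is monochromatic in a color $c$. It meets every part, so $c$ is not large by Step~1. Let $i=\iota(c)$. By Step~2, $W\cap V_i\subseteq T_c$. By (E1), $\mu_c$ loads $\sigma_i$, so $\sigma_i\in\mathcal F_i$.

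The average density of $W_{i,\omega}$ in $Q$, over $\omega\in R(\sigma_i)$, is at least $\delta$. The sites outside $R_i'(\sigma_i)$ contribute at most $\delta/4$ to this average. Thus $W_{i,\omega}$ has density at least $\delta/2$ for some $\omega\in R_i'(\sigma_i)$. By Step~3, $X_{i,\omega}\in\Dec(W_{i,\omega})$. So some candidate of $W_{i,\omega}$ is good for $z$, contradicting (E2). The coloring is therefore proper.

\medskip\noindent\emph{The size of the gap.}
Apply Theorem~\ref{thm:transfer} to $H$. For large $N$ we have $|V|=rDP^b|Q|\le P^{b+11}$, $M\le P^{b-1}$, and $h\le P$. Hence $G_*$ has $n\le P^{b+c_1}$ vertices, where $c_1$ is an absolute constant. Choose $b\ge3$ with $b-2\ge(1-\varepsilon)(b+c_1)$. As $k$ and $b$ are constants, the reduction runs in polynomial time. Moreover, $\chi_*(G_*)=2$. If $\Phi$ is true, then $\ch_*(G_*)\le k$. If $\Phi$ is false, then $\ch_*(G_*)>\ell\ge k$ and
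\[
 \ch_*(G_*)\ge\ell+1>\frac{k(b-2)\ln P}{\ln\ln P}\ge(1-\varepsilon)\,\tau_k(P^{b+c_1})\ge(1-\varepsilon)\,\tau_k(n),
\]
because $\tau_k$ is increasing on $[16,\infty)$.
\end{proof}

\subsection{Hardness above the threshold}

Boards alone show that the problems lose only one level when the threshold is crossed.

\begin{theorem}\label{thm:sigma}
There is $c>0$ such that clique, star, and biclique $(k,c\ln n)$-choosability are $\Sigma_2^p$-hard for every $k\ge2$.
\end{theorem}

\begin{proof}
Let $\Phi=(\exists x)(\forall y)\,\phi(x,y)$, where $x,y\in\{0,1\}^N$, $\phi$ has length at most $N$, and $N$ is large. Put $\ell=\lceil\log_2N\rceil$ and $h=4\ell$, so that $M=\binom h\ell\le16N^4$. The vertex set of $H$ consists of disjoint $(N,1/\ell)$-boards $Q_A$, one for each $\ell$-subset $A$ of $[h]$. An edge is a subset $W$ of one board, of density at least $1/\ell$, such that $(\forall y)\,\phi(x,y)$ fails for every $x\in\Dec(W)$. Using one register for $A$, one flag for each point of the board, and the falsifying strings $y$, we get a presentation of size $N^{O(1)}$ as before.

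If $\Phi$ is true, then $H$ is $k$-choosable: apply Lemma~\ref{lem:board}(ii) to every board, with a witness $x$ as the message. If $\Phi$ is false, give the list $A$ to all of $Q_A$. In any coloring, some color of $A$ has density at least $1/\ell$ in $Q_A$ and is not clean. So at most $\ell-1\le h/2-\ell$ colors are clean, and $H$ is $(\ell,h)$-forcing. Theorem~\ref{thm:transfer} now gives graphs on $n=N^{O(1)}$ vertices, so $\ell\ge c\ln n$ for an absolute constant $c>0$.
\end{proof}

\section{Further remarks and open problems}

By Theorems~\ref{thm:upper} and~\ref{thm:sigma}, the problems just above the threshold are complete for $\Sigma_2^p$ up to randomized reductions. The randomness is used only to produce lists on which colorability is tested.

\begin{openproblem}
Are clique, star, and biclique $(k,(1+\varepsilon)\tau_k)$-choosability in $\Sigma_2^p$?
\end{openproblem}

Our threshold is proved for fixed $k$. The estimates in Theorem~\ref{thm:random} change when $k$ is of order $\ln\ln n$, since the palette is then only a constant factor larger than the lists.

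\begin{openproblem}
Determine the threshold when $k$ grows with $n$.
\end{openproblem}

The graphs of Section~\ref{sec:transfer} contain large cliques and induced $4$-cycles. So Theorem~\ref{thm:main} does not cover the restricted classes of~\cite{GST}.

\begin{openproblem}
Is the star choice number of $C_4$-free graphs $\Pi_3^p$-hard to approximate within every constant factor?
\end{openproblem}

Finally, Theorem~\ref{thm:random} applies to every hypergraph. When the edges are listed explicitly, the proof of Theorem~\ref{thm:upper} places $(k,(1+\varepsilon)\tau_k)$-choosability in AM, while the exact problem is in $\Pi_2^p$. Our reduction gives no lower bound in this setting, because it uses exponentially many edges.

\begin{openproblem}
For explicitly given hypergraphs, is $(2,\ell)$-choosability $\Pi_2^p$-hard for every constant $\ell\ge2$?
\end{openproblem}

\end{document}
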